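# Aspects of Negative Tension Branes in 6 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bosonic Kaluza-Klein spectrum of minimal 6D gauged supergravity with conical branes of arbitrary tension. We treat all warped two-brane solutions, and all unwarped solutions with any number of branes on a surface of any genus. With Lorentz invariant boundary conditions, a two-brane solution has tachyons exactly when its total tension is negative. This includes the solutions previously proposed to combine a large volume with a finite mass gap. We also count exactly the ghosts carried by each negative tension brane. We then construct solutions of arbitrarily large volume with no tachyons and with the mass gap of the round sphere, which is the largest possible. Their ghosts lie in the massless sector, and their genus necessarily grows with the volume.

## 1 Introduction

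Extra dimensions can escape detection in two familiar ways. The Kaluza-Klein modes may be heavy, which normally requires a small internal volume. Alternatively, they may be light but overlap little with our brane, as in 5D warped models. Six dimensions are a good place to look for other mechanisms, because the backreaction of a codimension two brane is known exactly. A brane of tension $T$ produces a cone of angle $2\pi\alpha$, with deficit angle

$$\delta=2\pi(1-\alpha)=\kappa^2T/2 .$$

Parameswaran, Randjbar-Daemi and Salvio [1], reviewing their work [2, 3, 4] on 6D supergravity, concluded that the new possibilities come from negative tensions, $\alpha>1$. There can then be more massless vectors than isometries, and the mass gap can stay finite as the volume grows. They traced possible instabilities to charged components of non-Abelian gauge fields, with the brane bending modes removed by an orbifold projection.

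However, only part of the spectrum was available. The graviton tower is known for all two-brane solutions. The coupled vector system was solved only without warping, and the coupled scalar system only without warping and for positive tensions [4]. With warping, some axially symmetric scalars were obtained in [5, 6].

Here we solve all these systems for tensions of either sign. Let $\mathcal R$ be the radius of the round sphere vacuum. Our main results are the following.

1. The spectrum of the warped solution with cone parameters $\alpha,\bar\alpha$ is given in closed form by (16). It contains a tower of vectors and scalars with
$$M^2\mathcal R^2=\frac{|\mathbf m|}{\alpha\bar\alpha}\Big(|\mathbf m|-\frac{\alpha+\bar\alpha}{2}\Big),\qquad \mathbf m=\pm1,\pm2,\dots\tag{1}$$
Tachyons occur if and only if $T+\bar T<0$.
2. For unwarped solutions with any number of branes and any genus, all masses are determined by the scalar Laplacian. Tachyons occur if and only if its first non-zero eigenvalue is below $2/\mathcal R^2$.
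3. In both families there are exactly $2\sum_i(\lceil\alpha_i\rceil-1)$ ghosts, where the sum runs over the branes.
4. There are solutions of arbitrarily large volume in which every non-zero bosonic mass obeys $M^2\ge2/\mathcal R^2$. This gap is optimal, and so is the linear growth of their genus with the volume.

Section 2 presents the backgrounds. Section 3 derives and solves the perturbation equations, and Section 4 proves the results above. We conclude with a comparison of the different cases.

Several of our tools have a history. The light cone method is that of [7, 4]. The way we group the fluctuations comes from perturbative double field theory [8] and the stability theory of generalized Ricci solitons [9]. The special role of the eigenvalue 2 on spherical cone surfaces is known in geometry [10]. Ghost-like bending modes have long been expected for negative tension probes (see [3]). The use of topology to separate volume from mass gap was proposed for smooth hyperbolic spaces in [11].

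## 2 Codimension Two Backgrounds

We consider the bosonic sector of the Salam-Sezgin model [12]. In the notation of [1], set $\phi=-2\Phi$, write the Einstein frame metric as $e^{-\Phi}G_{MN}$, and rescale the form fields. The action becomes

$$S=\frac1{\kappa^2}\int d^6X\sqrt{-G}\;w\Big[R+4(\partial\Phi)^2-\tfrac12F^2-\tfrac1{12}H^2-\frac1{\mathcal R^2}\Big],\tag{2}$$

with $w=e^{-2\Phi}$, $F=d\mathcal A$, $H=dB-\mathcal A\wedge F$ and $\mathcal R^2=\kappa^2/8g_1^2$. We set $\mathcal R=1$. At fixed cone angle the tension term cancels the delta function in the curvature, so the integral runs over the complement of the branes.

A hat will denote a weighted divergence, $\hat\nabla^MY_M=w^{-1}\nabla^M(wY_M)$, and $\hat\Box=\hat\nabla^M\nabla_M$. The field equations are

$$\begin{aligned}
\mathcal E_{MN}&\equiv R_{MN}+2\nabla_M\nabla_N\Phi-F_{MP}F_N{}^P-\tfrac14H_{MPQ}H_N{}^{PQ}=0,\\
\mathcal M_M&\equiv\hat\nabla^PF_{PM}+\tfrac12H_{MPQ}F^{PQ}=0,\qquad \hat\nabla^PH_{PMN}=0,\\
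\mathcal D&\equiv R+4\nabla^2\Phi-4(\partial\Phi)^2-\tfrac12F^2-\tfrac1{12}H^2-1=0 .
\end{aligned}\tag{3}$$

Our backgrounds are products of 4D Minkowski space with a closed oriented surface $(\Sigma,\gamma_{mn})$. They have $H=0$ and $F_{mn}=\beta\,\epsilon_{mn}$, where $\epsilon_{mn}$ is the area form. The Einstein frame warping is carried by $w$. For a monopole in $U(1)_R$, Dirac quantization requires $\int_\Sigma F=4\pi N$ with integer $N$. We impose this only where we say so.

**Two branes with warping.** The conical solutions of [13] take the form

$$ds_2^2=d\theta^2+\rho^2d\varphi^2,\qquad w=1+k\cos\theta,\qquad \rho=\frac{a\sin\theta}{w},\qquad \beta=\frac{\sqrt{1-k^2}}{w},\tag{4}$$

with $a>0$ and $|k|<1$. The branes at $\theta=0$ and $\theta=\pi$ have

$$\omega\equiv\frac1\alpha=\frac{1+k}{a},\qquad\bar\omega\equiv\frac1{\bar\alpha}=\frac{1-k}{a}.$$

The flux is $4\pi\sqrt{\alpha\bar\alpha}$. Setting $k=0$ gives the rugby ball for $\alpha<1$ and the saddle-sphere for $\alpha>1$.

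**Many branes without warping.** For $w=\beta=1$, the equations say only that $\gamma$ has Gauss curvature 1 away from the branes. Any such cone metric is therefore a solution [14], whatever its genus $g$ and its number of cone points. The flux equals the area.

## 3 General Perturbations

**Bilinear action.** Write $\delta G=h$, $\delta\mathcal A=V$ and $b=\delta B+\mathcal A\wedge V$, so that $\delta H=db-2F\wedge V$. Define

$$\chi=\delta\Phi-\tfrac14h^M{}_M,\qquad Z_N=\hat\nabla^Ph_{PN}+2\partial_N\chi,\qquad S_{MN}=F_{MP}F_N{}^P .$$

On the background, the standard variation formulae give

$$\begin{aligned}
\delta(R_{MN}+2\nabla_M\nabla_N\Phi)&=-\tfrac12\hat\Box h_{MN}-R_{MPNQ}h^{PQ}+S_{(M}{}^Ph_{N)P}+\nabla_{(M}Z_{N)},\\
\delta(F_{MP}F_N{}^P)&=F^P{}_M(dV)_{PN}+F^P{}_N(dV)_{PM}-F_{MP}F_{NQ}h^{PQ},\\
\delta(\hat\nabla^PF_{PM})&=\hat\nabla^P(dV)_{PM}-h^{PQ}\nabla_QF_{PM}-F^{PQ}\nabla_Ph_{QM}+F_M{}^PZ_P,\\
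\delta\mathcal D&=\hat\nabla^M(Z_M+2F^P{}_MV_P)+2\hat\Box\chi .
\end{aligned}\tag{5}$$

These simplify if we introduce an index $A$ that takes the six spacetime values and one more value, called 7. We collect the fluctuations into

$$e_{MN}=h_{MN}+b_{MN},\qquad e_{M7}=2V_M .$$

Define a metric connection $D$ acting on the index $A$, and a second operator $\bar D$, by

$$\begin{aligned}
D_Mu_N&=\nabla_Mu_N+F_{MN}u_7,& D_Mu_7&=\partial_Mu_7-F_M{}^Nu_N,\\
\bar D_N\bar u_M&=\nabla_N\bar u_M,&\bar D_7\bar u_M&=-F_M{}^P\bar u_P .
\end{aligned}\tag{6}$$

The diffeomorphisms and the gauge symmetries of $\mathcal A$ and $B$ combine into

$$\delta e_{MA}=D_Mu_A+\bar D_A\bar u_M,\qquad\delta\chi=-\tfrac14\hat\nabla^M(u_M+\bar u_M).$$

Using $dF=0$ and $F\wedge F=0$, the curvature $\Omega_{PM}=[D_P,D_M]$ is

$$(\Omega_{PM}u)_N=(R_{PMNQ}-F_{PM}F_{NQ})u^Q-u_7\nabla_NF_{PM},\qquad(\Omega_{PM}u)_7=u^Q\nabla_QF_{PM}.\tag{7}$$

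Next set, with $\partial_7=0$,

$$\begin{aligned}
\mathbb Le_M&=\hat D^PD_Pe_M-S_M{}^Pe_P-2\Omega^P{}_Me_P,\\
X_A&=\hat D^Me_{MA}+2\partial_A\chi,\qquad\bar X_M=\hat\nabla^Ne_{MN}+F^P{}_Me_{P7}+2\partial_M\chi .
\end{aligned}\tag{8}$$

Since $\hat\nabla^PF_{PM}=0$, the components are

$$\begin{aligned}
\mathbb Le_{MN}&=\hat\Box e_{MN}-S_M{}^Pe_{PN}-S_N{}^Pe_{MP}+2(R_{MPNQ}-F_{MP}F_{NQ})e^{PQ}\\
&\quad+4F^P{}_N\nabla_PV_M+4V_P\nabla_NF^P{}_M,\\
\mathbb Le_{M7}&=2\hat\Box V_M-2F^2V_M-2S_M{}^PV_P-2F^{PQ}\nabla_Pe_{MQ}-2e^{PQ}\nabla_QF_{PM},\\
X_N,\ \bar X_N&=Z_N+2F^P{}_NV_P\pm\hat\nabla^Pb_{PN},\qquad X_7=2\hat\nabla^PV_P-F^{PQ}b_{PQ}.
\end{aligned}$$

Let $\mathcal T_{MA}=\mathbb Le_{MA}-D_MX_A-\bar D_A\bar X_M$. Comparison with (5) gives

$$\mathcal T_{(MN)}=-2\,\delta\mathcal E_{MN},\qquad\mathcal T_{[MN]}=\hat\nabla^P\delta H_{PMN},\qquad\mathcal T_{M7}=2\,\delta\mathcal M_M .$$

The last two identities use $dF=0$ and the commutator of covariant derivatives. The second also uses $2F_{MP}F_{NQ}b^{PQ}=F_{MN}F^{PQ}b_{PQ}$. The bilinear action is therefore

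$$S_2=\frac1{4\kappa^2}\int d^6X\sqrt{-G}\,w\Big[e^{MA}\mathbb Le_{MA}+X_AX^A+\bar X_M\bar X^M+8(\partial\chi)^2\Big].\tag{9}$$

Varying $\chi$ reproduces the last line of (5).

**Light cone gauge.** For $\partial_-\neq0$ we can impose $e_{-A}=e_{M-}=0$. Then $X_-=\bar X_-=2\partial_-\chi$, and $e_{++}$ is a multiplier that sets $\chi=0$. The other components with a $+$ index appear only in the transverse $X_A$ and $\bar X_M$, and set these to zero.

Twenty fields remain: $e_{ij}$, $e_{mj}$, $e_{ia}$ and $e_{ma}$. Here $i,j=1,2$ are the transverse 4D directions and $a=(n,7)$. The action is

$$S_2=\frac1{4\kappa^2}\int d^4x\,\langle e,(\Box_4-\mathbb M)e\rangle,\qquad\langle e,e'\rangle=\int_\Sigma w\,e\cdot e',\tag{10}$$

with

$$\mathbb Me_i=-\hat D^pD_pe_i,\qquad\mathbb Me_m=-\hat D^pD_pe_m+\beta^2e_m+2\Omega^p{}_me_p .\tag{11}$$

The eigenvalues of $\mathbb M$ are the squared masses. The fields $e_{ij}$ have helicities $\pm2,0,0$. The fields $e_{mj}$ and $e_{ia}$ have helicity $\pm1$, and $e_{ma}$ has helicity 0.

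**Boundary conditions.** Let $r$ be the distance to a brane, and let $\omega=1/\alpha$ there. Consider the Fourier mode $e^{i\mathbf m\varphi}$ with $\mathbf m\ge0$; negative $\mathbf m$ follow by complex conjugation. Split each internal index into the orthonormal combinations $v_r\pm iv_\varphi$, and give these weight $\pm1$. All other indices have weight 0.

A field is *admissible* if it is smooth away from the branes and, at each brane, has an asymptotic expansion of the following form that can be differentiated term by term. A component of total weight $s$ contains only the powers

$$r^\nu,\ r^{\nu+2},\ r^{\nu+4},\dots,\qquad\nu=\begin{cases}\mathbf m\omega+s,&\mathbf m\ge1,\\ |s|,&\mathbf m=0,\end{cases}\tag{12}$$

and the term $r^{-1}$ is omitted when $\mathbf m\omega=1$ and $s=-2$.

For $\alpha=1$ this is ordinary smoothness. The class is Lorentz invariant, leaves the cone angle fixed, and is preserved by $\nabla$, $D$ and $\bar D$. In particular, the light cone gauge can be reached within it. For functions, (12) is the condition used in [2, 4], and it gives the graviton tower of [1].

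For tensors, $\nu$ can be negative, and these terms cannot be discarded. To see this, take a massive graviton with wave function $Y\sim r^{\mathbf m\omega}$ and bring its five polarizations to light cone gauge. The helicity $\pm1$ states acquire $e_{ia}\propto(\partial_nY,0)$, which contains $r^{\mathbf m\omega-1}$. The helicity 0 state acquires $e_{ma}\propto D_m(\partial_nY,0)$, which contains $r^{\mathbf m\omega-2}$.

Demanding finite gradient energy for each component separately would thus keep some polarizations of a graviton and remove others. Moreover, once $r^\nu$ is kept, the second solution $r^{-\nu}$ must be dropped, since their Wronskian is a non-zero boundary term.

For $1\le\mathbf m<\alpha$ the power $r^{\mathbf m\omega-2}$ is not square integrable. We define the integrals in (9) and (10) by their finite part: we cut out the discs $r<r_0$ and keep the constant term as $r_0\to0$. By (12), a boundary term from integration by parts contains only positive powers of $r_0$, apart from $r_0^{2\mathbf m\omega-2}$. This could be constant only for $\mathbf m\omega=1$, and it would then involve the omitted term. We may therefore integrate by parts freely. In particular, the five polarizations of a graviton have equal norms, as Lorentz invariance requires.

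The prescription also has the correct probe limit. A brane displacement $\xi(x)$ is described by $h_{mn}=2\xi\,\nabla_m\nabla_n(r^\omega\cos\varphi)$. Its norm on a disc of radius $r_1$ is $8\pi\omega(\omega-1)r_1^{2\omega-2}\xi^2$, which tends to $4\delta\,\xi^2$ for small $\delta$. Then (10) gives the Nambu-Goto term $-\frac T2(\partial\xi)^2$, for either sign of $T$.

**Two branes with warping.** Use the frame $(d\theta,\rho\,d\varphi)$, with frame indices $1,2$. Define an angle $\psi$ by

$$\cos\psi=\frac{\cos\theta+k}{w},\qquad\sin\psi=\frac{\sqrt{1-k^2}\,\sin\theta}{w}.$$

Then $\psi'=\beta$, $\rho'=(a/w)\cos\psi$ and $\beta\rho=(a/w)\sin\psi$. Introduce the components

$$u_{(0)}=u_2\sin\psi-u_7\cos\psi,\qquad u_{(\pm1)}=u_1\pm i(u_2\cos\psi+u_7\sin\psi).$$

These relations show that the connection (6) is diagonal. On $u_{(\sigma)}$,

$$D_1=\partial_\theta,\qquad D_2=\frac1\rho\Big(\partial_\varphi+\frac{i\sigma a}{w}\Big),\qquad\Omega_{12}=\frac{i\sigma k}{w}.\tag{13}$$

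For the first index of $e$, use the combinations $e_1+i\tau e_2$ with $\tau=\pm1$. Transverse 4D indices are included by assigning them $\sigma=0$ or $\tau=0$.

Put $\mu=\mathbf m/a$. On the component $(\sigma,\tau)$ of the mode $e^{i\mathbf m\varphi}$, the derivative $D_2$ acts as $i(Q+\tau\Gamma)$, where

$$Q=\frac{\mu w+\sigma}{\sin\theta},\qquad\Gamma=\frac{\rho'}{\rho}=\cot\theta+\frac{k\sin\theta}{w}.$$

The curvature term in (11) is $2i\tau\Omega_{12}=-2\tau\sigma k/w$, and $w\rho=a\sin\theta$. Hence

$$\mathbb M=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+(Q+\tau\Gamma)^2+\tau^2\beta^2-\frac{2\tau\sigma k}{w}.$$

Now $\Gamma^2+\beta^2=1/\sin^2\theta$ and $Q\Gamma=Q\cot\theta+k\mu+k\sigma/w$. All terms with $w$ in the denominator cancel, and the twenty components obey one equation:

$$\mathbb M=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{\nu^2}{4\sin^2\frac\theta2}+\frac{\bar\nu^2}{4\cos^2\frac\theta2}-k^2\mu^2,\tag{14}$$

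$$\nu=\mathbf m\omega+\sigma+\tau,\qquad\bar\nu=\mathbf m\bar\omega+\sigma-\tau .$$

The component $(\sigma,\tau)$ has weight $\sigma+\tau$ at $\theta=0$ and $\sigma-\tau$ at $\theta=\pi$. The rotation by $\psi$ preserves the form (12). For $\mathbf m\ge1$ the admissible exponents are therefore $\nu$ and $\bar\nu$, including their signs. For $\mathbf m=0$ we replace them by their absolute values.

After these powers are factored out, an admissible eigenfunction solves Jacobi's equation and is regular at both $\cos\theta=\pm1$. It is then entire in $\cos\theta$. Since infinity is a regular singular point, it is a polynomial. The complete list of modes is thus

$$f_{\mathbf n}=\sin^\nu\!\tfrac\theta2\,\cos^{\bar\nu}\!\tfrac\theta2\;P_{\mathbf n}^{(\nu,\bar\nu)}(\cos\theta),\qquad\mathbf n=0,1,2,\dots,\tag{15}$$

$$M^2=J(J+1)-\frac{\mathbf m^2}{4}(\omega-\bar\omega)^2,\qquad J=\begin{cases}\mathbf n+\sigma+\frac12|\mathbf m|(\omega+\bar\omega),&\mathbf m\ne0,\\ \mathbf n+\max(|\sigma|,|\tau|),&\mathbf m=0.\end{cases}\tag{16}$$

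There is one exception. If $\nu=-1$ or $\bar\nu=-1$, the mode $\mathbf n=0$ is omitted by (12). The polynomials with $\mathbf n\ge1$ then vanish at the brane in question and are admissible.

For $\sigma=\tau=0$, (16) is the tower found in [2, 4]. The finite part of the norm is the analytic continuation of the usual Jacobi integral:

$$\int_0^\pi d\theta\,\sin\theta\,f_{\mathbf n}^2=\frac{2\,\Gamma(\mathbf n+\nu+1)\,\Gamma(\mathbf n+\bar\nu+1)}{(2\mathbf n+\nu+\bar\nu+1)\,\mathbf n!\,\Gamma(\mathbf n+\nu+\bar\nu+1)}.\tag{17}$$

Since $\nu+\bar\nu>-2$, it is negative exactly when $\mathbf n=0$ and one of $\nu,\bar\nu$ is less than $-1$.

**Many branes without warping.** Here (7) gives $\Omega=0$, so the connection $D$ is flat. Let $L=-\nabla^2$ be the scalar Laplacian on functions of finite gradient energy. By the standard theory of conical Laplacians [15], its spectrum is discrete, and the admissible functions are those in the domain of all its powers. Write its non-zero eigenvalues as $\lambda=l(l+1)$ with real $l>0$, and call the smallest one $\lambda_1$.

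On $e_{ij}$ we have $\mathbb M=L$, and on $e_{mj}$ it is the Hodge Laplacian $\Delta_H$. Solving two Poisson equations writes any admissible one-form as $\partial_nf_1+\epsilon_n{}^p\partial_pf_2$ plus a closed and co-closed remainder. The remainder is square integrable, so it is one of the harmonic forms of the compact Riemann surface. Thus $e_{mj}$ has each $\lambda$ twice, together with $2g$ zero modes.

On $e_{ia}$ the mass operator is $L_E=-D^pD_p$, that is,

$$L_Eu_n=\Delta_Hu_n+2\epsilon_n{}^p\partial_pu_7,\qquad L_Eu_7=(L+2)u_7+2\epsilon^{pq}\nabla_pu_q .$$

Harmonic one-forms have eigenvalue 0, and constant $u_7$ has eigenvalue 2. For $LY=\lambda Y$, take $u_n=c_1\partial_nY+c_2\epsilon_n{}^p\partial_pY$ and $u_7=c_3Y$. Then

$$(c_1,c_2,c_3)\mapsto\big(\lambda c_1,\ \lambda c_2+2c_3,\ 2\lambda c_2+(\lambda+2)c_3\big).$$

The eigenvalues are $\lambda$ and $\lambda+1\pm\sqrt{1+4\lambda}$. These modes form a complete set, and their norms are positive.

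It remains to treat $e_{ma}$. Let $(*e)_m=\epsilon_m{}^ne_n$ and $D^\dagger e=-D^me_m$. Since $D$ is flat and $\gamma$ has curvature 1,

$$\mathbb M=DD^\dagger+*DD^\dagger*^{-1},\qquad D^\dagger D=L_E,\qquad D^\dagger*D=0 .$$

Given $e$, choose $u$ and $u'$ orthogonal to $\ker L_E$, such that $L_Eu$ and $L_Eu'$ equal $D^\dagger e$ and $D^\dagger*^{-1}e$ up to elements of that kernel. They are admissible, because the inverse of $L_E$ acts on the potentials $f_1,f_2,u_7$ by rational functions of $L$. Then

$$e=Du+*Du'+e_0,\qquad\langle e,e\rangle=\langle u,L_Eu\rangle+\langle u',L_Eu'\rangle+\langle e_0,e_0\rangle .\tag{18}$$

Both divergences of $e_0$ lie in $\ker L_E$, so $\mathbb M^2e_0=0$. We call these $e_0$ the massless sector. By (18), each non-zero eigenvalue of $L_E$ occurs twice in $e_{ma}$, with a norm that has the sign of the eigenvalue. There are no other non-zero eigenvalues.

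Collecting helicities gives the complete massive spectrum:

$$\begin{array}{ll}
M^2=l(l+1):&\text{one spin-2 field, two vectors and one scalar},\\
M^2=(l+1)(l+2):&\text{one vector and one scalar},\\
M^2=l(l-1),\ l\ne1:&\text{one vector and one scalar},\\
M^2=2:&\text{one vector and one scalar}.
\end{array}\tag{19}$$

The first three lines occur once for each non-constant eigenfunction of $L$, and the last line occurs once.

## 4 Results

**Zero modes.** In (16), the modes with $\mathbf m=J=0$ are the graviton, two scalars and the gauge field of the axial isometry. All other modes with $\mathbf m=0$ have $M^2\ge2$.

For $\mathbf m\neq0$, every level with $J\ge|\mu|$ has $M^2>0$, because $|k|<1$. The only remaining level is $\mathbf n=0$, $\sigma=-1$, and there (16) reduces to (1).

*A two-brane solution therefore has extra massless vectors if and only if $\alpha+\bar\alpha$ is an even integer.* For $\alpha=\bar\alpha$ these are the vectors of [1, 4], which come from infinitesimal isometries. For $\alpha\ne\bar\alpha$ they have no such origin, since the only local Killing vector that preserves $w$ is $\partial_\varphi$.

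Without warping, the number of massless vectors is $4g$ plus the multiplicity of the eigenvalue $\lambda=2$.

**Wave functions and ghosts.** By the number of ghosts we mean the largest dimension of a real subspace of admissible fields on which the kinetic form in (10) is negative definite. *In both families it is*

$$N_{\rm gh}=2\sum_i\big(\lceil\alpha_i\rceil-1\big).\tag{20}$$

By (12), the only terms that are not square integrable are the leading terms $r^{\mathbf m\omega-2}$ of weight $-2$, with $1\le\mathbf m<\alpha$. Each has one complex coefficient. The form is positive when all these coefficients vanish, so (20) is an upper bound.

For the lower bound, take the field whose weight $-2$ component is $r^{\mathbf m\omega-2}e^{i\mathbf m\varphi}\zeta(r/r_1)$. Here $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$, and $\zeta=0$ beyond $3/2$. Its norm is a positive multiple of

$$-\frac1{2-2\mathbf m\omega}+\int_1^{3/2}t^{2\mathbf m\omega-3}\zeta^2\,dt+O(r_1^2).$$

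The first term is less than $-1/2$ and the second is at most $1/2$, so the norm is negative for small $r_1$. Fields with different $\mathbf m$, or at different branes, are orthogonal. This proves (20). For two branes, (17) gives the same count independently.

Thus a negative tension brane carries two bending ghosts, and two more each time $\alpha$ passes an integer. A $\mathbb Z_n$ projection about the brane keeps the modes with $\mathbf m\in n\mathbb Z$, which replaces $\alpha$ by $\alpha/n$. It removes the ghosts only if $\alpha\le n$, that is, only if the quotient has a non-negative deficit angle. The $\mathbb Z_2$ projection of [3] is sufficient precisely for $\alpha\le2$.

**Stability.** *A two-brane solution has tachyons if and only if $\alpha+\bar\alpha>2$, or equivalently $T+\bar T<0$.* This follows from (1), which is the only level that can be negative. The number of real tachyonic vectors is $2\big(\lceil\frac12(\alpha+\bar\alpha)\rceil-1\big)$.

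The instability can be displayed without the light cone gauge. For $\mathbf m\ge1$, take $u_{(0)}=u_{(+1)}=0$ and

$$u_{(-1)}=\sin^{\mathbf m\omega-1}\!\tfrac\theta2\,\cos^{\mathbf m\bar\omega-1}\!\tfrac\theta2\;e^{i\mathbf m\varphi}.$$

Then $\sin\theta\,\partial_\theta u_{(-1)}=[k\mu+(\mu-1)\cos\theta]\,u_{(-1)}$, which implies $\hat\nabla^nu_n=0$. Set $e_{\mu a}=W_\mu(x)u_a$, with all other fluctuations zero. If $\partial^\mu W_\mu=0$, then $X=\bar X=0$, and the field equations reduce to $\Box_4W_\mu=M^2W_\mu$ with the mass (1). For $\mathbf m<\frac12(\alpha+\bar\alpha)$, a spatial component $W_i=e^{|M|t}$ is a solution. It grows exponentially, is square integrable on $\Sigma$, and is not pure gauge.

Two consequences follow when no orbifold projection is made. Every saddle-sphere is unstable. Also, $U(1)_R$ flux quantization gives $\alpha\bar\alpha=N^2$, so that $\alpha+\bar\alpha\ge2|N|\ge2$. *The round sphere is therefore the only tachyon-free two-brane solution with a quantized $U(1)_R$ monopole.*

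Without warping, (19) shows that *tachyons are absent if and only if $\lambda_1\ge2$.* In that case (18) shows that all massive modes have positive norm, and the ghosts (20) lie in the massless sector.

**Mass gap.** Normalize $w$ to 1 at the brane $\theta=\pi$, as in [2]. The volume that fixes the 4D Planck mass is then $\mathcal V=\int_\Sigma w=4\pi\bar\alpha$.

The mechanism of [1, 2] sends $\bar\alpha\to\infty$ at fixed $\alpha$. The graviton gap does stay finite in this limit, but the number of tachyons diverges. Indeed, the absence of tachyons requires $\mathcal V<8\pi$. Applied to the quotient, the same bound holds for orbifolds.

More branes do not help at fixed genus. An unwarped solution obeys the Hersch-Yang-Yau inequality [16],

$$\lambda_1\mathcal V\le8\pi\Big\lfloor\frac{g+3}2\Big\rfloor .\tag{21}$$

Its proof is unaffected by cone points. The surface has a holomorphic map to the unit sphere of degree $d\le\lfloor(g+3)/2\rfloor$. After a Möbius transformation, the three coordinate functions have zero mean on $\Sigma$. Their squares add up to 1, and their gradient energies add up to $8\pi d$.

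Tachyon-free unwarped solutions therefore have $\mathcal V\le4\pi\lfloor(g+3)/2\rfloor$. Also, no solution in either family has a squared gap above 2, since (16) and (19) always contain $M^2=2$. We now show that this gap is attained, with the genus growing no faster than (21) demands.

*There is a sequence of unwarped solutions with $\mathcal V\to\infty$, with $\delta=-2\pi$ at every brane and with quantized $U(1)_R$ flux, in which every non-zero bosonic mass satisfies $M^2\ge2$. Along the sequence, $g-1$ is proportional to $\mathcal V$.*

By (19) it is enough to arrange $\lambda_1\ge6$, for then $l\ge2$. We use one known fact. There is an infinite tower of unbranched covers $\Sigma_1\leftarrow\Sigma_2\leftarrow\cdots$ of closed hyperbolic surfaces, with areas $A_i\to\infty$ and first eigenvalues at least $c=3/16$. Congruence covers of a compact arithmetic surface provide one, by Selberg's bound and the Jacquet-Langlands correspondence [17]. In the first two steps below, all operations refer to the hyperbolic metric $\gamma_h$, and all constants are independent of $i$.

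*Step 1: Green functions.* The heat kernel $p_t$ of $\Sigma_i$ is bounded by that of $\Sigma_1$, which is its sum over the sheets. Hence $p_t(x,x)\le C/t$ for $t\le1$. The spectral gap then gives $|p_t(x,y)-1/A_i|\le Ce^{-c(t-1)}$ for $t\ge1$.

The Green function $\mathcal G=\int_0^\infty(p_t-1/A_i)\,dt$ has zero mean and obeys $-\nabla^2\mathcal G=\delta_x-1/A_i$. Using these estimates and $p_t\ge0$,

$$\mathcal G\ge-C_1,\qquad\|\mathcal G(x,\cdot)\|_2\le\int_0^\infty\big(p_{2t}(x,x)-1/A_i\big)^{1/2}dt\le C_1 .\tag{22}$$

*Step 2: a solution of area $4\pi$.* Fix a holomorphic one-form $\vartheta$ on $\Sigma_1$ with simple zeros, which is the generic case, and pull it back to $\Sigma_i$. Choose two further distinct points $x_1,x_2$ and put

$$f=|\vartheta|^2\exp\big[-4\pi\mathcal G(x_1,\cdot)-4\pi\mathcal G(x_2,\cdot)\big].$$

This function is smooth. It vanishes like $|z|^2$ at $2g_i$ points, where $g_i$ is the genus of $\Sigma_i$. The metric $|\vartheta|^2\gamma_h$ is flat, so away from these points $\nabla^2\log f=-2-8\pi/A_i$.

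By (22), $f$ is uniformly bounded above. By Jensen's inequality, its mean is at least the exponential of the mean of $\log|\vartheta|^2$, which does not depend on $i$. For a continuous function $v$ with $\|v\|_\infty\le1$, the probability density

$$\Pi_v=\frac{fe^{2v}}{\int fe^{2v}}$$

therefore satisfies $\Pi_v\le C_2/A_i$ and $\|\Pi_v\|_2\le(C_2/A_i)^{1/2}$.

Consider the map $v\mapsto4\pi\int\mathcal G(\cdot,y)\Pi_v(y)\,dy$. By (22), its image has sup norm at most $4\pi C_1(C_2/A_i)^{1/2}$. Since $\delta\Pi_v=2\Pi_v(\delta v-\int\Pi_v\,\delta v)$, its Lipschitz constant is at most $16\pi C_1(C_2/A_i)^{1/2}$. For large $i$ it is a contraction of the unit ball. Its fixed point is smooth and solves $-\nabla^2v=4\pi(\Pi_v-1/A_i)$.

The metric $\gamma=4\pi\Pi_v\gamma_h$ has area $4\pi$, and cone angle $4\pi$ at each zero of $f$. Its Gauss curvature $K$ obeys

$$4\pi\Pi_vK=-1-\tfrac12\nabla^2\log f-\nabla^2v=4\pi\Pi_v .$$

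So $K=1$, and $\gamma$ is a solution.

*Step 3: covers.* Pull $\gamma$ back to a higher surface of the tower, of degree $d$ over $\Sigma_i$. The resulting solution has $\mathcal V=4\pi d$, monopole number $d$, genus $1+d(g_i-1)$ and $2g_id$ branes.

Gradient energy is conformally invariant, and $\gamma\le(4\pi C_2/A_i)\gamma_h$ holds on every cover. The variational principle therefore gives

$$\lambda_1\ge\frac{c\,A_i}{4\pi C_2}$$

for all $d$. We fix $i$ so large that the right hand side is at least 6, and let $d\to\infty$. This completes the proof.

Bulk gauge fields that are neutral under the monopole have the graviton mass operator $L$ [2]. In these solutions they are gapped as well.

## 5 Conclusions

We have solved the coupled bosonic perturbations of minimal 6D gauged supergravity for conical branes of either sign of tension. The outcome is summarized below.

| Background | Zero modes | Volume and mass gap | Stability |
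|---|---|---|---|
| Two branes, $T,\bar T\ge0$ | due to symmetries | $\mathcal V\le4\pi\mathcal R^2$ | no ghosts or tachyons |
| Two branes, one negative, $T+\bar T\ge0$ | extra vectors if $T+\bar T=0$ | $\mathcal V<8\pi\mathcal R^2$ | two ghosts, no tachyons |
| Two branes, $T+\bar T<0$ | extra vectors if $\alpha+\bar\alpha$ is even | graviton gap can survive at large $\mathcal V$ | ghosts and tachyons |
| High genus solutions of Section 4 | number grows with the genus | gap $\sqrt2/\mathcal R$ at arbitrarily large $\mathcal V$ | no tachyons, two massless ghosts per brane |

Negative tensions can separate the volume from the mass gap, as proposed in [1, 2]. With two branes this always brings tachyons. On surfaces of high genus it can be done for all the bosonic towers at once, with no tachyons and with the optimal gap.

These large volume solutions are not ghost-free, and (20) shows that no negative tension solution in either family can be. In their massless sector we have shown only that $\mathbb M^2=0$, so polynomial growth in time is not excluded. Our analysis is linear and treats the branes as thin, with the boundary conditions (12). It does not cover fermions, charged matter, or the warped multi-brane solutions of [18].
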